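\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,hyperref}

\title[Adiabatic quantization and its range]{Adiabatic quantization in all symmetry classes and its range in lattice models with defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\KM}{{\mathbb K}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Yy}{{\mathcal Y}}
\newcommand{\Zz}{{\mathcal Z}}
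\newcommand{\Oo}{{\mathscr O}}
\newcommand{\Dd}{{\mathscr D}}
\newcommand{\Ff}{{\mathscr F}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\Klf}{{\mathbf K}^{\rm lf}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\begin{document}

\begin{abstract}
Polo Ojito, Prodan and Stoiber quantized phase-space functions to lattice Hamiltonians and expressed the Chern numbers of flat rational defects through the symbol. We prove that their quantization map is an isomorphism in K-theory for every configuration space with an $\RM^d$-action and in every symmetry class. We compute the full class of a flat rational defect, torsion included, and the Chern numbers of an arbitrary defect for an arbitrary invariant measure. We then determine which lattice Hamiltonians the method reaches. For rational polyhedral samples, the K-theory of the lattice algebra is the K-homology of a toric space, obtained from phase space by collapsing the momenta normal to the faces, and quantization is the map induced by this collapse. It follows that the codimensions in which symbols account for all defect classes, for every such sample and symmetry class, are exactly $1$ and $d$.
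\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group which acts linearly on $\RM^d$, not necessarily faithfully, and preserves $\ZM^d$. Fix an invariant Euclidean metric and put $\Gamma=\ZM^d\rtimes G$. All spaces will be locally compact, Hausdorff and second countable. For a $\Gamma$-space $\Xi$, with translations written as $q\triangleright\xi$, let
$$\Aa_1(\Xi)\;=\;C_0(\Xi)\rtimes\ZM^d .$$
This algebra is the closure of the finite sums $\sum_q a_qu^q$, where $u^qau^{-q}=\alpha_q(a)$ and $\alpha_x(a)(\xi)=a((-x)\triangleright\xi)$. A point of $\Xi$ turns such a sum into a tight-binding operator on $\ell^2(\ZM^d)$ whose hopping amplitudes are read off along the orbit, so that $\Xi$ prescribes the geometry of the material. We use real $C^*$-algebras in order to accommodate antiunitary symmetries. Thus $C^*(\ZM^d)$ consists of the continuous functions on the Brillouin torus $\TM^d$ with $f(-k)=\overline{f(k)}$.

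\begin{definition}\label{def:class}
A symmetry class consists of $G$, a homomorphism $\phi\colon G\to\{\pm1\}$, a projective representation $U$ of $G$ by unitary and antiunitary operators on $\CM^N$, and a self-adjoint unitary $S_0$ with $U_gS_0U_g^{-1}=\phi(g)S_0$. A Hamiltonian over a unital $G$-algebra $A$ is a self-adjoint element $h$ of $A\otimes M_N(\CM)\otimes{\rm End}(R)$ with $g(h)=\phi(g)h$, where $R$ is a finite-dimensional orthogonal representation of $G$. It is gapped if it is invertible. Direct sums of the constants $\pm S_0\otimes1_R$ are called trivial insulators.
\end{definition}

This covers the ten Altland--Zirnbauer classes and their combinations with point symmetries \cite{FM,Kub}. Let $\Sigma=M_N(\CM)\otimes\Cl_1$, where $g$ acts on the odd self-adjoint generator of the Clifford algebra by $\phi(g)$, and put
$$\bK_i(A)\;=\;KK^G_i(\RM,A\otimes\Sigma).$$
A gapped Hamiltonian has a class $\Psi(h)\in\bK_1(A)$ relative to $S_0$, see Appendix~\ref{app}. Suppose that $\Xi$ is compact and that a Hamiltonian $h$ over $\Aa_1(\Xi)$ is gapped on a closed invariant subset $\Xi_\infty$. Its protected defect modes are then described by the defect class
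$$\Theta(h)\;=\;\partial\,\Psi(h|_{\Xi_\infty})\;\in\;\bK_0\big(\Aa_1(\Xi\setminus\Xi_\infty)\big).$$
In class A (no symmetry) and class AIII (chiral symmetry only) these are the usual invariants in complex K-theory.

The space-adiabatic method of Polo Ojito, Prodan and Stoiber \cite{OPS} computes defect classes by embedding $\Xi$ into a space on which the lattice spacing can be sent to zero.

\begin{definition}\label{def:config}
A configuration space is a space $\Omega$ with a continuous action of $\RM^d\rtimes G$. For $t\in[0,1]$, let $\Omega_t$ be $\Omega$ with the $\Gamma$-action $(q,g)\omega=(tq)\triangleright g\omega$. The algebras $\Aa_t(\Omega)=C_0(\Omega_t)\rtimes\ZM^d$ are the fibers of the continuous field
$$\Aa(\Omega)\;=\;C_0([0,1]\times\Omega)\rtimes\ZM^d .$$
For compact $\Omega$, a symbol is a Hamiltonian $H$ over $\Aa_0(\Omega)=C(\Omega)\otimes C^*(\ZM^d)$. A quantization of $H$ is a Hamiltonian $(H^{(t)})_{t\in[0,1]}$ over $\Aa(\Omega)$ with $H^{(0)}=H$.
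\end{definition}

Subsets of $\Omega$ are called invariant if they are invariant under $\RM^d\rtimes G$. A \emph{flat cell} is an orthogonal representation $E$ of $G$ with the action $x\triangleright y=y+\Lambda x$, where $\Lambda\colon\RM^d\to E$ is linear, equivariant and onto. It is \emph{rational} if $\ker\Lambda$ is spanned by lattice vectors. We write $\pi_\Xi$ for the restriction to a closed $\Gamma$-invariant subset $\Xi\subset\Omega_1$, and $\pi_\omega$ if $\Xi$ is the closure of the orbit $\Oo(\omega)=\ZM^d\triangleright\omega$.

The main theorem of \cite{OPS} assumes that $\Omega$ has an additional scaling action of $\RM_+$ and is a CW-complex whose $n$-cells are flat and rational. It provides gapped quantizations and expresses the Chern numbers of $\pi_\omega\Theta(H^{(1)})$ through those of $\Theta(H)$. Defect classes in real and equivariant K-theory are left open there \cite[Section 5]{OPS}. Our first result treats these classes and removes the geometric hypotheses. In its last part $\nabla_v$ is the momentum derivative $u^q\mapsto-2\pi\imath(v\cdot q)u^q$, $\partial_j$ is the derivative along the flow $s\mapsto se_j\triangleright\omega$, and $\Ch^\mu$ is the Chern character for the trace defined by a measure $\mu$, see Section~\ref{sec:chern}.

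\begin{theorem}\label{th:main}
Let $\Omega$ be a compact configuration space, $\Omega_\infty$ a closed invariant subset and $Y$ a locally closed invariant subset, for instance $Y=\Omega\setminus\Omega_\infty$. Fix any symmetry class.
\begin{enumerate}
\item[(i)] All evaluations $\ev_t\colon\Aa(Y)\to\Aa_t(Y)$ are $KK^G$-equivalences. The quantization map
$$Q=(\ev_1)_*(\ev_0)_*^{-1}\colon\;\bK_*(\Aa_0(Y))\to\bK_*(\Aa_1(Y))$$
is therefore an isomorphism, and it commutes with boundary maps.
\item[(ii)] After addition of a trivial insulator, every symbol which is gapped on $\Omega_\infty$ has a quantization which is gapped on $\Omega_\infty$ for all $t$. Likewise, after addition of a trivial insulator, every Hamiltonian over $\Aa_1(\Omega)$ which is gapped on $\Omega_\infty$ is the endpoint of such a quantization. In both cases $\Theta(H^{(1)})=Q\,\Theta(H^{(0)})$.
\item[(iii)] Let $E$ be a rational flat cell which is closed in $Y$, let $\omega\in E$ be fixed by $G$, and let $L_\omega\subset\ZM^d$ be its isotropy group. Then
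\begin{equation}\label{eq:gysin}
\pi_\omega Q(x)\;=\;\pr_!(x|_E)\qquad\text{in }\;\bK_*(\Aa_1(\Oo(\omega)))\simeq\bK_*(C^*(L_\omega)),
\end{equation}
where $\pr_!$ is the Gysin map of the projection $E\times\TM^d\to\widehat{L_\omega}$ onto the Brillouin torus of the defect.
\item[(iv)] In complex K-theory, let $\mu$ be any $\ZM^d$-invariant Radon measure on $Y$ and put $\bar\mu=\int_{[0,1]^d}\mu\circ\alpha_s\,\dd s$. Then
\begin{equation}\label{eq:chern}
\begin{aligned}
&\Ch^\mu(Qx)(\nabla_{v_1},\dots,\nabla_{v_m})\\
&\quad=\;\sum_{r=0}^d\ \sum_{j_1<\dots<j_r}\Ch^{\bar\mu}(x)(\nabla_{v_1},\dots,\nabla_{v_m},\nabla_{e_{j_1}},\partial_{j_1},\dots,\nabla_{e_{j_r}},\partial_{j_r}).
\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

If there is a scaling action, $Q$ is the map of \cite{OPS}, and it is shown there that symbols can then be quantized without adding a trivial insulator. The formula of \cite{OPS} is the case of \eqref{eq:chern} in which $\mu$ counts the points of one orbit in a rational flat cell, see Remark~\ref{rem:flat}.

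Since $Q$ is bijective, one would like to conclude that the method is complete, in the sense that it reaches every lattice Hamiltonian on $\Xi$. However, the localization $\pi_\Xi$ stands in the way.

\begin{example}\label{ex:weak}
Let $d=2$, and consider the interface $\Xi=\ZM\cup\{\pm\infty\}$ inside $\Omega=[-\infty,\infty]$, with the action through the first coordinate. The unitary which equals $u^{e_2}$ on the right half-plane and $1$ on the left one defines a chiral Hamiltonian that is gapped on all of $\Xi$. Its class does not come from a gapped symbol on $\Omega$, because such a symbol has the same winding numbers at $+\infty$ and $-\infty$.
\end{example}

Our second result shows that the obstruction disappears for a suitable $\Omega$, and describes it exactly for the configuration spaces of polyhedral samples. By a \emph{rational polyhedral sample} we mean a finite $G$-invariant complex $\Pp$ of non-empty closed convex polyhedra in $\RM^d$, possibly unbounded. We call its members faces and require that the linear space $W_F$ parallel to a face $F$ is spanned by $L_F=W_F\cap\ZM^d$. Cones, prisms, polytopes and junctions of several materials are examples. Each face contributes a flat cell $\Omega_F\simeq\RM^d/W_F$ to the configuration space and an orbit $\Xi_F\simeq\ZM^d/L_F$ to the space which carries the lattice models, see Section~\ref{sec:poly}.

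A set $\Ss$ of faces is \emph{admissible} if it is $G$-invariant and contains every face which lies between two of its members. We write $\Omega_\Ss$, $\Xi_\Ss$ and $P_\Ss$ for the unions of the $\Omega_F$, of the $\Xi_F$ and of the relative interiors $F^\circ$ over $F\in\Ss$.

\begin{definition}\label{def:toric}
The toric phase space $X_\Ss$ is the quotient of $P_\Ss\times\TM^d$ in which $(p,k)$ and $(p,k')$, for $p\in F^\circ$, are identified if $k$ and $k'$ define the same character of $L_F$. The quotient map is denoted by $\rho$.
\end{definition}

For the set of all faces of a convex polyhedron, $X_\Ss$ is the topological space of the associated toric variety \cite{Ful}, which is singular in general. Both spaces in Definition~\ref{def:toric} carry the involution $k\mapsto-k$, and we write $C_0(X)$ for the corresponding real algebra. The groups $\Klf_i(X)=KK_i^G(C_0(X),\Sigma)$ form the locally finite K-homology of $X$ in the given symmetry class.

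\begin{theorem}\label{th:range}
Fix any symmetry class.
\begin{enumerate}
\item[(i)] Every pair $\Xi_\infty\subset\Xi$ of compact $\Gamma$-spaces embeds into a pair $\Omega_\infty\subset\Omega$ of compact configuration spaces for which the method is complete: after addition of a trivial insulator, each Hamiltonian over $\Aa_1(\Xi)$ which is gapped on $\Xi_\infty$ equals $\pi_\Xi(H^{(1)})$ for a quantization which is gapped on $\Omega_\infty$.
\item[(ii)] For every rational polyhedral sample and every admissible $\Ss$ there is a commutative diagram
$$
\begin{tikzcd}
\bK_i(\Aa_0(\Omega_\Ss))\arrow[r,"\Phi^0","\simeq"']\arrow[d,"\pi_\Xi Q"'] & \Klf_i(P_\Ss\times\TM^d)\arrow[d,"\rho_*"]\\
\bK_i(\Aa_1(\Xi_\Ss))\arrow[r,"\Phi","\simeq"'] & \Klf_i(X_\Ss).
\end{tikzcd}
$$
If $\Ss'\subset\Ss$ is admissible and $P_{\Ss'}$ is closed in $P_\Ss$, then $\Phi^0$ and $\Phi$ identify the long exact sequences of the pair $(\Ss,\Ss')$, up to the signs of the boundary maps.
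\end{enumerate}
\end{theorem}

The bottom row applies to all lattice Hamiltonians on the sample, however rapidly they vary near its faces. In particular, it turns the higher-order boundary maps of a polyhedral crystal, in the sense of \cite{OPS2}, into those of the filtration of a toric variety by torus orbits.

For bulk-defect correspondences less than completeness would suffice. As explained in \cite[Section 6]{OPS}, what matters is whether $\pi_\Xi Q$ is onto modulo the kernel of the boundary map. Let the subscripts $[n]$ and $<n$ select the faces of codimension $n$ and of smaller codimension. Let $\Dd_n$ be the range of
$$\partial_n\colon\;\bK_1(\Aa_1(\Xi_{<n}))\to\bK_0(\Aa_1(\Xi_{[n]})),$$
and let $\Dd_n^{\rm ad}\subset\Dd_n$ be the range of $\partial_n\pi_\Xi Q$. These are the defect classes of all lattice Hamiltonians and of the adiabatic ones, respectively.

\begin{theorem}\label{th:complete}
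For rational polyhedral samples the following holds.
\begin{enumerate}
\item[(i)] If $n=1$ or $n=d$, then $\Dd_n^{\rm ad}=\Dd_n$ in every symmetry class.
\item[(ii)] Whenever $1<n<d$, there is a cone with a mirror symmetry for which $\Dd_n^{\rm ad}$ has infinite index in $\Dd_n$.
\item[(iii)] If $G$ acts trivially on $\RM^d$, then the index is always finite. It can exceed one even in complex K-theory, and does so for a cone in $\RM^5$.
\end{enumerate}
\end{theorem}

Theorems~\ref{th:main} and \ref{th:range}(i) are proved in Sections~\ref{sec:fields}--\ref{sec:chern}, Theorem~\ref{th:range}(ii) in Sections~\ref{sec:poly} and \ref{sec:duality}, and Theorem~\ref{th:complete} in Section~\ref{sec:app}. We do not obtain a toric description for irrational faces or non-symmorphic groups.

The classification of defects by symbols originates with Teo and Kane \cite{TK} and was developed for crystalline symmetries in \cite{SSG}. The closest precursors of Theorem~\ref{th:range}(ii) known to us concern two-dimensional corners. The K-groups for rational cones in $\ZM^2$ were computed by Park and Schochet \cite{PS} and, for general toric semigroups, by Cuntz \cite{Cun}, who points to the problem in higher dimensions. Hayashi uses Wiener--Hopf factorizations to extend symbols of quarter-plane operators to a three-sphere \cite{Hay1}, and treats rectangles and rectangular prisms with inversion symmetry in the same way \cite{Hay2}. Dualities between operator algebras and singular spaces also occur in elliptic theory on manifolds with corners \cite{NSS} and on pseudomanifolds \cite{DL}. An index theorem for lattice quantization of compact torus fibrations was proved by Yamashita \cite{Yam}.

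Several of our tools are well established. Theorem~\ref{th:main}(i) is an application of Kasparov's Dirac element \cite{Kas}, in the manner of the homotopy invariance results of \cite{ENN,ELPW}. The differential equation behind \eqref{eq:chern} is a St\v{r}eda-type formula, known in various forms from \cite{Ell,PSB,Yas}; we include a direct proof for the present field. The deformation in Section~\ref{sec:poly} is modeled on Connes' tangent groupoid \cite{Con}, with a localization near the diagonal as in \cite{Kas}. The finiteness in Theorem~\ref{th:complete}(iii) rests on a weight argument from toric geometry, see \cite{Tot}.

\section{Continuous fields without a scaling action}\label{sec:fields}

The labels (K0)--(K4) refer to the standard facts stated in Appendix~\ref{app}.

\begin{proposition}\label{prop:ev}
For every configuration space $Y$ and every $t$, the evaluation $\ev_t\colon C_0([0,1]\times Y)\to C_0(Y_t)$ is invertible in $KK^\Gamma$.
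\end{proposition}
\begin{proof}
By (K1) we may first tensor with $C_0(\RM^d)\otimes\Cl(\RM^d)$, where $\Gamma$ acts affinely on $\RM^d$. The shear
\begin{equation}\label{eq:shear}
(t,\omega,v)\;\mapsto\;(t,(-tv)\triangleright\omega,v)
\end{equation}
of $[0,1]\times Y\times\RM^d$ carries the diagonal action into the action $(q,g)(t,\omega,v)=(t,g\omega,q+gv)$, which is the same for all $t$. Thus $\ev_t$ becomes an evaluation $C[0,1]\otimes B\to B$ for a fixed $\Gamma$-algebra $B$. This is an equivariant homotopy equivalence.
\end{proof}

We put
$$\bq_Y\;=\;[\ev_0]^{-1}\otimes[\ev_1]\;\in\;KK^\Gamma(C_0(Y_0),C_0(Y_1))$$
and use the same letter for its descent (K2) to $KK^G(\Aa_0(Y),\Aa_1(Y))$, which induces $Q$. For a closed invariant subset of $Y$ both evaluations are morphisms of extensions. Hence $\bq$ is compatible with open inclusions, closed restrictions and boundary maps, and Theorem~\ref{th:main}(i) follows. Note that Proposition~\ref{prop:ev} survives tensoring with a $\Gamma$-algebra whose action is not rescaled.

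The shear also gives a topological formula for any localization of $Q$. For a $\Gamma$-space $\Xi$ let $M(\Xi)=(\Xi\times\RM^d)/\ZM^d$ be the quotient by the diagonal action. By (K1) and (K2) there is an isomorphism
$$T_\Xi\colon\;\bK_*(C_0(\Xi)\rtimes\ZM^d)\to\bK_*\big(C_0(M(\Xi))\otimes\Cl(\RM^d)\big),$$
natural under restriction to closed $\Gamma$-invariant subsets. Observe that $M(Y_0)=Y\times\RM^d/\ZM^d$.

\begin{proposition}\label{prop:real}
Let $\Xi\subset Y_1$ be closed and $\Gamma$-invariant, and define $j\colon M(\Xi)\to M(Y_0)$ by $j[\xi,v]=((-v)\triangleright\xi,v+\ZM^d)$. Then $T_\Xi\,\pi_\Xi\,Q=j^*\,T_{Y_0}$.
\end{proposition}
\begin{proof}
The map \eqref{eq:shear} identifies $M([0,1]\times Y)$ with $[0,1]\times M(Y_0)$. It is the identity at $t=0$ and equals $j$ on $M(\{1\}\times\Xi)$. The claim follows from naturality of $T$ and homotopy invariance.
\end{proof}

The next lemma converts statements about classes into statements about Hamiltonians.

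\begin{lemma}\label{lem:lift}
Let $\Omega_\infty\subset\Omega$ be compact configuration spaces, let $K\subset[0,1]\times\Omega$ be closed and $\Gamma$-invariant, and put $K_\infty=K\cap([0,1]\times\Omega_\infty)$. Suppose that the restriction $\bK_1(\Aa(\Omega_\infty))\to\bK_1(C(K_\infty)\rtimes\ZM^d)$ is onto. If $h$ is a Hamiltonian over $C(K)\rtimes\ZM^d$ which is gapped on $K_\infty$, then for some trivial insulator $S$ the sum $h\oplus S$ extends to a Hamiltonian over $\Aa(\Omega)$ which is gapped on $\Omega_\infty$.
\end{lemma}
\begin{proof}
By (K0) there are $S$ and a gapped Hamiltonian $h'$ over $\Aa(\Omega_\infty)$ such that $h'$ and $h\oplus S$ are homotopic on $K_\infty$ through gapped Hamiltonians. Two such homotopic Hamiltonians differ by a congruence $h_1=b^*h_0b$, where $b$ is a finite product of exponentials of $G$-invariant elements. Indeed, $h_0=|h_0|^{1/2}{\rm sgn}(h_0)|h_0|^{1/2}$, and nearby signs $s,s'$ are conjugate by the unitary part of $(1+ss')/2$, which is invariant and close to $1$. Exponentials of invariant elements lift along equivariant surjections, so we may assume that $h'=h\oplus S$ on $K_\infty$. The two Hamiltonians then define one over $K\cup([0,1]\times\Omega_\infty)$. Lift it to a self-adjoint element over $\Aa(\Omega)$ and apply the average $|G|^{-1}\sum_g\phi(g)g$.
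\end{proof}

Theorem~\ref{th:main}(ii) follows by taking $K=\{0\}\times\Omega$ and $K=\{1\}\times\Omega$. The relation between the defect classes holds because both are evaluations of the defect class of the quantization.

\begin{proof}[Proof of Theorem~\ref{th:range}(i)]
Take $\Omega=M(\Xi)$ and $\Omega_\infty=M(\Xi_\infty)$ with the action $x\triangleright[\xi,v]=[\xi,v-x]$. Then $\xi\mapsto[\xi,0]$ is a $\Gamma$-equivariant embedding into $\Omega_1$, and $\Xi\cap\Omega_\infty=\Xi_\infty$. For $\Xi_\infty\subset\Omega_\infty$ the map of Proposition~\ref{prop:real} is $j[\xi,v]=([\xi,v],v+\ZM^d)$. The first projection is an equivariant left inverse of $j$, so $j^*$ and $\pi_{\Xi_\infty}Q$ are onto. Now apply Lemma~\ref{lem:lift} to $K=\{1\}\times\Xi$.
\end{proof}

The price of completeness is thus that the symbol may also depend on the position inside the unit cell.

\section{Flat cells and the Gysin map}\label{sec:flat}

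For a Euclidean space $E$ let $\mathsf D_E=\dd+\dd^*$ act on the space $L^2(E,\Ext E)$ of real forms, graded by parity. Let $\gamma(y)=y\wedge+\iota_y$ be Clifford multiplication by $y\in E$. It anticommutes with $\mathsf D_E$.

\begin{proposition}\label{prop:cycle}
Let $E$ be a flat cell, rational or not. Then $\bq_E$ is represented by the unbounded cycle
\begin{equation}\label{eq:cycle}
\big(\,C_0(E_1)\otimes L^2(E_0,\Ext E),\ \ \mathsf D_E-\gamma(y)\,\big),
\end{equation}
where $y$ is the variable in $E_1$ and $C_0(E_0)$ acts by multiplication on the second factor.
\end{proposition}
\begin{proof}
Replace $E_0$ by $E_t$ in \eqref{eq:cycle} and denote its variable by $w$. The square of the operator is $-\Delta_w+|y|^2$, and elements of $\Gamma$ change the operator by bounded terms. So we obtain classes $\chi_t\in KK^\Gamma(C_0(E_t),C_0(E_1))$. The family over $t$ is a homotopy, hence $[\ev_0]\otimes\chi_0=[\ev_1]\otimes\chi_1$. It remains to show that $\chi_1=1$, for which we use the usual harmonic oscillator argument.

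For $s\in[0,1]$ put $T_s=\mathsf D_E+\gamma(sw-y)$. If $\mathsf N$ is the degree of a form, then
$$T_s^2\;=\;-\Delta_w+|sw-y|^2+s(2\mathsf N-\dim E).$$
For $f\in C_c^\infty(E)$ the operator $f(w)(1+T_s^2)^{-1}$ is therefore compact, norm-continuous in $(s,y)$, and tends to zero uniformly in $s$ as $y\to\infty$. Translations again change $T_s$ by bounded terms, so $T_s$ is a homotopy of cycles. The operator $T_1$ is exactly invariant and has compact resolvent for each $y$. We can therefore deform the representation from $f(w)$ to $f(y)$ through $f(y+r(w-y))$, $0\leq r\leq1$. At $r=0$ it commutes with $T_1$, so the cycle is equivalent to the kernel of $T_1$. This kernel is generated by the even invariant section $e^{-|w-y|^2/2}$ and represents the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
By naturality we may take $Y=E$. The orbit $\Oo(\omega)=\omega+\Lambda\ZM^d$ is closed and discrete. Let $\Ee$ be the completion of $\RM[\ZM^d]$ to a Hilbert $C^*(L_\omega)$-module, on which $f\in C_0(\Oo(\omega))$ acts by $fu^q=f(q\triangleright\omega)u^q$. This module implements the equivariant Morita equivalence between $\Aa_1(\Oo(\omega))$ and $C^*(L_\omega)$. Restricting \eqref{eq:cycle} to $y\in\Oo(\omega)$ and descending, we find that $\pi_\omega Q$ is the product with
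$$\big(L^2(E,\Ext E)\otimes\Ee,\ \ \mathsf D_E-\gamma(\omega+\Lambda q)\big),$$
where $q$ is the position operator on $\Ee$. The term $\gamma(\omega)$ is bounded and invariant and may be dropped. By Fourier transformation $\Ee$ is the field of $L^2$-spaces along the fibers of $\TM^d\to\widehat{L_\omega}$. If $\lambda_1,\dots,\lambda_n$ are the rows of $\Lambda$ in an orthonormal basis $(e_a)$ of $E$, the operator becomes
$$\mathsf D_E-\frac{\imath}{2\pi}\sum_{a=1}^n\gamma(e_a)\nabla_{\lambda_a}.$$
This is the Dirac operator along the fibers $E\times\TM^n\simeq T^*\TM^n$ of $\pr$, for the canonical Real spin$^c$ structure of a cotangent bundle. The product with its class is, by definition, the Gysin map $\pr_!$.
\end{proof}

\begin{remark}
The cycle \eqref{eq:cycle} can be restricted to any closed $\Gamma$-invariant subset of $E_1$. Hence it also gives the full defect class for irrational cells and for points $\omega$ which are not fixed by $G$.
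\end{remark}

\section{Chern numbers for arbitrary invariant measures}\label{sec:chern}

In this section all algebras are complexified and $G$ is ignored. An invariant Radon measure $\mu$ defines the trace $\tau(\sum a_qu^q)=\int{\rm tr}\,a_0\,\dd\mu$, which we extend by zero to an adjoined unit. Let $\mathfrak g$ be a finite-dimensional abelian Lie algebra acting by derivations under which $\tau$ is invariant, and let $\dd a$ be the one-form $\delta\mapsto\delta a$ on $\mathfrak g$. With $\kappa=1/(2\pi\imath)$, the Chern characters of a projection $p$ and of an invertible $w$ are the alternating forms
\begin{align*}
\Ch^\mu(p)&=\sum_{k\geq0}\frac{(-\kappa)^k}{k!}\,\tau\big(p(\dd p)^{2k}\big),\\
\Ch^\mu(w)&=\sum_{k\geq0}\frac{k!\,\kappa^{k+1}}{(2k+1)!}\,\tau\big((w^{-1}\dd w)^{2k+1}\big)
\end{align*}
on $\mathfrak g$. They are computed on smooth trace-class representatives and depend only on the K-theory class \cite{Con}. Their values are the pairings with the Chern cocycles of \cite{OPS}. The derivations $\nabla_v$ are always allowed, and so are the $\partial_j$ if the measure is $\RM^d$-invariant. We write $\iota_\delta$ for insertion of $\delta$ as the first argument.

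\begin{proposition}\label{prop:streda}
Let $\nu$ be an $\RM^d$-invariant Radon measure on $Y$, and let $x_t\in K_i(\Aa_t(Y))$ be the evaluations of a class in $K_i(\Aa(Y))$. Then
$$\frac{\dd}{\dd t}\Ch^\nu(x_t)\;=\;\sum_{j=1}^d\iota_{\partial_j}\iota_{\nabla_{e_j}}\Ch^\nu(x_t).$$
\end{proposition}
\begin{proof}
Let $\mathscr S$ be the Fr\'echet space of series $\sum a_qu^q$ whose coefficients are smooth along the flow and for which all $\|\partial^\beta a_q\|_\infty$ decay rapidly in $q$. Let $\mathscr S_1$ be the subspace on which the $L^1(\nu)$-norms of these derivatives decay rapidly as well. For each $t$, the product $*_t$ of $\Aa_t(Y)$ makes $\mathscr S$ an algebra with ideal $\mathscr S_1$. The maps $\nabla_v$, $\partial_j$ and $\tau$ do not depend on $t$. Since $a*_tb=\sum a_q\alpha_{tq}(b_r)u^{q+r}$, differentiable paths satisfy
\begin{equation}\label{eq:leibniz}
\frac{\dd}{\dd t}(ab)\;=\;\dot ab+a\dot b+\kappa\,\nabla a\,\partial b .
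\end{equation}
Here and below, products are taken in the fiber at $t$, and an expression containing both $\nabla$ and $\partial$ is summed over the pairs $(\nabla_{e_j},\partial_j)$.

Let first $i=1$. By density the class has an invertible representative $w$ such that $w-1$ is a polynomial in $t$ with finitely many Fourier coefficients, all compactly supported and smooth along the flow. Its inverse is a smooth vector for the action of $\TM^d\times\RM^d$ on the total algebra, hence a continuous path of matrices over the unitization of $\mathscr S$. The identity
$$w_s^{-1}-w_t^{-1}\;=\;w_t^{-1}*_t\big(w_t*_tw_s^{-1}-w_s*_sw_s^{-1}\big)$$
shows that this path is differentiable. Consequently
$$\theta=w^{-1}\dd w,\qquad A=w^{-1}\nabla w,\qquad B=w^{-1}\partial w$$
are differentiable paths with coefficients in $\mathscr S_1$.

Put $\dd_\theta=\dd+[\theta,\,\cdot\,]$, with the graded commutator. Then $\dd_\theta^2=0$, $\tau\circ\dd_\theta=0$, $\nabla\theta=\dd_\theta A$ and $\partial\theta=\dd_\theta B$. Moreover $\dd_\theta(\theta^r)$ is $0$ for even $r$ and $\theta^{r+1}$ for odd $r$. Applying \eqref{eq:leibniz} to $w\theta=\dd w$ gives $\dot\theta=\dd_\theta(w^{-1}\dot w)-\kappa A\,\partial\theta$. Fix an odd $m$ and put $s_r=\tau(A\,\theta^r\,\partial\theta\,\theta^{m-1-r})$ for $0\leq r<m$. By \eqref{eq:leibniz} and graded cyclicity,
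$$\frac{\dd}{\dd t}\tau(\theta^m)\;=\;-\kappa m\,s_0+\kappa\sum_{r=0}^{m-2}(m-1-r)\,\tau\big(\dd_\theta A\;\theta^r\,\partial\theta\,\theta^{m-2-r}\big).$$
Integration by parts with $\dd_\theta$ shows that the last trace is $s_r$ for even $r$ and $-s_{r+1}$ for odd $r$. The right-hand side is therefore $-\kappa\sum_{r\text{ even}}s_r$.

On the other hand,
$$\tau(\partial\theta\,\theta^m)\;=\;-\tau(B\theta^{m+1})\;=\;-\tfrac1{m+2}\,\iota_\partial\,\tau(\theta^{m+2}).$$
Applying $\iota_\nabla$ to the left-hand side gives $\tau(\partial A\,\theta^m)-\sum_r(-1)^rs_r$. As $\tau(\partial A\,\theta^m)=-\sum_rs_r$, this equals $-2\sum_{r\text{ even}}s_r$. Altogether,
$$\frac{\dd}{\dd t}\tau(\theta^m)\;=\;\frac{\kappa}{2(m+2)}\,\iota_\partial\iota_\nabla\,\tau(\theta^{m+2}).$$
The factor $\kappa/(2(m+2))$ is the ratio of consecutive coefficients in $\Ch^\nu(w)$, which proves the odd case.

The same argument applies to $Y\times\RM/\ZM$, with the derivative $\partial_s$ along the circle added to $\mathfrak g$. For a projection $p$ and $z=e^{2\pi\imath s}$, the loop $w=zp+1-p$ satisfies $w^{-1}\partial_sw=2\pi\imath p$ and, in the other directions, $p\theta^{2k}=(z-1)^{2k}z^{-k}p(\dd p)^{2k}$. The integral of $(z-1)^{2k}z^{-k}$ is $(-1)^k\binom{2k}{k}$, whence $\iota_{\partial_s}\Ch(w)=\Ch(p)$. The even case thus follows from the odd one through the Bott map.
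\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iv)]
For $s\in\RM^d$, the automorphism $\alpha_s$ extends to $\Aa_1(Y)$, commutes with the $\nabla_v$ and is homotopic to the identity. Replacing $\mu$ by $\mu\circ\alpha_s$ therefore does not change the left-hand side of \eqref{eq:chern}, and by averaging we may replace $\mu$ by the $\RM^d$-invariant measure $\bar\mu$. The operators $\iota_{\partial_j}\iota_{\nabla_{e_j}}$ commute and have square zero, so Proposition~\ref{prop:streda} integrates to
$$\Ch^{\bar\mu}(Qx)\;=\;\prod_{j=1}^d\big(1+\iota_{\partial_j}\iota_{\nabla_{e_j}}\big)\,\Ch^{\bar\mu}(x).$$
Evaluation on $\nabla_{v_1},\dots,\nabla_{v_m}$ gives \eqref{eq:chern}.
\end{proof}

\begin{remark}\label{rem:flat}
On a flat cell $\RM^n$, rational or not, $\bar\mu=\varrho\,\dd y$ is a multiple of Lebesgue measure. A Chern number on $\RM^n\times\TM^d$ vanishes unless all $n$ spatial derivatives occur in it. Hence the right-hand side of \eqref{eq:chern} reduces to
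$$\varrho\;\Ch^{\dd y}(x)(\nabla_{v_1},\dots,\nabla_{v_m},\nabla_{\lambda_1},\partial_{y_1},\dots,\nabla_{\lambda_n},\partial_{y_n}).$$
For the counting measure on an orbit in a rational cell, $\varrho^{-1}={\rm Vol}(\RM^n/\Lambda\ZM^d)$. This is the formula of \cite{OPS}, up to the sign $(-1)^{n(n-1)/2}$ which arises from reordering the directions and can be absorbed into the orientation of the cell.
\end{remark}

\section{Polyhedral configuration spaces}\label{sec:poly}

Fix a rational polyhedral sample $\Pp$. As in \cite[Section 3]{OPS}, a configuration records what an observer sees of the sample. Let $\Ff$ be the space of families $(\omega_C)_{C\in\Pp}$ of closed subsets of $\RM^d$, not all empty, with the product of the Fell topologies. The group $\RM^d$ acts by $x\triangleright\omega=(\omega_C-x)_C$, and $G$ acts on both sets and labels. For faces $F\subset C$, let $T_FC=\RM_{\geq0}(C-p)$ be the tangent cone at any $p\in F^\circ$. Put $T_FC=\emptyset$ if $F\not\subset C$, and define
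$$\omega^F=(T_FC)_{C\in\Pp},\qquad\Omega_F=\RM^d\triangleright\omega^F,\qquad\Xi_F=\ZM^d\triangleright\omega^F .$$
The smallest label with a non-empty entry in $x\triangleright\omega^F$ is $F$, and that entry is $W_F-x$. So the $\Omega_F$ are disjoint copies of $\RM^d/W_F$, and by rationality $\Xi_F$ is closed and discrete in $\Omega_F$. We put $\Omega=\Omega_\Pp$ and $\Xi=\Xi_\Pp$. These configurations are the limits of the magnified views
$$z(t,p)\;=\;\big(t^{-1}(C-p)\big)_{C\in\Pp},\qquad t>0,\ p\in\RM^d,$$
which satisfy $z(t,p+tx)=x\triangleright z(t,p)$.

\begin{lemma}\label{lem:zoom}
Let $t_k\to0$ and $p_k\to p$, and put $x_k=t_k^{-1}(p_k-p)$.
\begin{enumerate}
\item[(i)] If $p\in F^\circ$, then $z(t_k,p_k)$ and $x_k\triangleright\omega^F$ coincide on any given ball for large $k$.
\item[(ii)] If $z(t_k,p_k)\to\omega$ in $\Ff$, then $\omega=x\triangleright\omega^F$ for a face $F$ containing $p$, and $x_k\to x$ in $\RM^d/W_F$.
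\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because each $C$ coincides with $p+T_FC$ near $p$.

For (ii), note that $\dist(p_k,C)/t_k$ is bounded if $\omega_C\neq\emptyset$ and tends to infinity otherwise. The faces of the first kind contain $p$, so their intersection $F$ is a face. By Hoffman's bound \cite{Hof}, the distance to a non-empty intersection of finitely many polyhedra is at most a constant times the sum of the distances to them. Hence the faces of the first kind are exactly those which contain $F$.

Write $p_k=p_k'+t_kx_k'$ with $p_k'\in F$ and $x'_k$ bounded. Let $r_k$ be the distance from $p'_k$ to the union of the faces which do not contain $F$. Then $r_k/t_k\to\infty$, and in particular $p'_k\in F^\circ$ for large $k$. A ray from $p_k'$ with direction in $T_FC$ can leave $C$ only through a face which does not contain $F$. Thus every $C$ coincides with $p_k'+T_FC$ on the open ball of radius $r_k$ around $p_k'$. It follows that $x_k'\triangleright\omega^F\to\omega$. As $x_k'$ is bounded and $x_k-x'_k\in W_F$, this proves the claim.
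\end{proof}

\begin{lemma}\label{lem:closure}
If $x_k\triangleright\omega^{F_0}\to\omega$ in $\Ff$, then $\omega=x\triangleright\omega^F$ with $F\supset F_0$ and $x_k\to x$ in $\RM^d/W_F$. In particular $\Omega$ and $\Xi$ are closed in $\Ff$.
\end{lemma}
\begin{proof}
Take $p\in F_0^\circ$ and $t_k>0$ with $t_k(1+|x_k|)\to0$, and apply both parts of Lemma~\ref{lem:zoom} to $p_k=p+t_kx_k$.
\end{proof}

Thus closures in $\Omega$ add larger faces, whereas closures in the sample add smaller ones. For admissible $\Ss$, the sets $\Omega_\Ss$, $\Xi_\Ss$ and $P_\Ss$ are locally closed. For $\Ss'$ as in Theorem~\ref{th:range}(ii), $\Omega_{\Ss'}$ is open in $\Omega_\Ss$.

\begin{remark}
Adding the empty configuration, which represents the exterior, compactifies $\Omega$. For cones and for the square prism one recovers the spaces of \cite{OPS}. The extra fixed point only adds a direct summand $\bK_*(C^*(\ZM^d))$, on which $\pi_\Xi Q$ is the identity and the boundary maps vanish, so we omit it. For a cone whose smallest face $F$ has codimension $n$, the orbit $\Xi_F$ is dense in $\Xi$, and $\partial_n$ is the localized boundary map $\partial_\omega$ of \cite{OPS} at $\omega=\omega^F$.
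\end{remark}

To compare the sample with its configuration space we use the \emph{two-scale spaces}
$$Z=\bigcup_FF\times\Omega_F,\qquad Z'=\bigcup_FF\times\Xi_F .$$
Their points consist of a macroscopic position and a compatible microscopic configuration. By Lemma~\ref{lem:closure} they are closed in $\RM^d\times\Ff$. Translations act on the second component only, so that $Z$ is a configuration space and $Z'\subset Z_1$ is a closed $\Gamma$-invariant subset.

We want to deform $Z'$ into a lattice of spacing $t$. The lattice $t\ZM^d$ will not do, since its position relative to the faces oscillates as $t\to0$. We therefore let its origin depend on an auxiliary point $c$. Choose points $p_F\in F^\circ$ with $gp_F=p_{gF}$.

\begin{lemma}\label{lem:origin}
There are $\epsilon>0$ and a continuous $G$-equivariant map $o\colon\RM^d\to\RM^d$ such that $o(c)\in p_F+W_F$ whenever $\dist(c,F)\leq\epsilon$, and $o=p_F$ near each $p_F$.
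\end{lemma}
\begin{proof}
Disjoint polyhedra have positive distance. Applying this to products of faces and the diagonal, we find $\epsilon$ such that faces which meet a common closed $\epsilon$-ball have a common point. We may also assume that the closed $\epsilon$-ball around $p_F$ meets only faces containing $F$. The allowed values of $o(c)$ then form a non-empty affine subspace, and $p_F$ is allowed at $c=p_F$. A value which is allowed at $c$ is allowed at all nearby points. Patch constant values with a partition of unity, using only $p_F$ near $p_F$, and average over $G$.
\end{proof}

Let $\Zz\subset[0,1]\times\RM^d\times\RM^d\times\Ff$ consist of the points
\begin{align*}
&(t,c,p,z(t,p))&&\text{with } t>0\text{ and }p=o(c)+tq,\ q\in\ZM^d,\\
&(0,c,p,\xi)&&\text{with }(p,\xi)\in Z'\text{ and }|c-p|<\epsilon .
\end{align*}
The group $G$ acts diagonally, and $q\in\ZM^d$ acts by $(t,c,p,\omega)\mapsto(t,c,p+tq,q\triangleright\omega)$.

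\begin{lemma}\label{lem:deform}
The $\Gamma$-space $\Zz$ is locally compact.
\end{lemma}
\begin{proof}
We show that $\Zz$ is closed in the open set $\{t>0\}\cup\{|c-p|<\epsilon\}$. The only case that needs an argument is a sequence with $t_k>0$ and $p_k=o(c_k)+t_kq_k$ which converges to $(0,c,p,\omega)$, where $|c-p|<\epsilon$. By Lemma~\ref{lem:zoom}(ii), $\omega=x\triangleright\omega^F$ with $p\in F$. For large $k$ one has $\dist(c_k,F)<\epsilon$, so $o(c_k)-p\in W_F$. The same lemma then gives $q_k\to x$ in $\RM^d/W_F$. As $\Xi_F$ is closed in $\Omega_F$, it follows that $(p,\omega)\in Z'$.
\end{proof}

\section{Duality with the toric phase space}\label{sec:duality}

The part of $\Zz$ over $t>0$ is $(0,1]\times\RM^d\times\ZM^d$. The corresponding ideal of $C_0(\Zz)\rtimes\ZM^d$ is $C_0((0,1]\times\RM^d)\otimes\KM(\ell^2(\ZM^d))$, which is equivariantly contractible. By (K3), evaluation at $t=0$ is a $KK^G$-equivalence. The fiber at $t=0$ is $B_\epsilon\times Z'$, where $B_\epsilon$ is the open ball with coordinate $c-p$. After the Morita equivalence $\KM(\ell^2(\ZM^d))\sim\RM$, we obtain a class
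$$[\ev_0]^{-1}\otimes[\ev_1]\;\in\;KK^G\big(C_0(B_\epsilon)\otimes\Aa_1(Z'),\,C_0(\RM^d)\big).$$
By (K1) it is the exterior product of the homotopy equivalence $C_0(B_\epsilon)\subset C_0(\RM^d)$ with a unique class
$$\ind\;\in\;KK^G(\Aa_1(Z'),\RM).$$
Its counterpart for symbols is
\begin{equation}\label{eq:ind0}
\ind^0\;=\;\bq_Z\otimes[\pi_{Z'}]\otimes\ind\;\in\;KK^G(\Aa_0(Z),\RM).
\end{equation}

For admissible $\Ss$ put $Z_\Ss=Z\cap(P_\Ss\times\Omega_\Ss)$ and $Z'_\Ss=Z_\Ss\cap Z'$. The set $Z_\Ss$ is closed in $P_\Ss\times\Omega_\Ss$, and it is also open in $Z$. Indeed, a point of $Z$ lies in $F_0^\circ\times\Omega_F$ for unique faces $F_0\subset F$, and by Lemma~\ref{lem:closure} nearby points belong to faces with $F_0\subset F_0'\subset F'\subset F$. In particular $F^\circ\times\Omega_F$ is open in $Z$. We first compute the two classes on these pieces. We identify $F^\circ$ with the open subset $F^\circ-p_F$ of $W_F$ and $\Omega_F$ with $W_F^\perp$, and write $q_\parallel$ for the orthogonal projection of $q$ to $W_F$.

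\begin{proposition}\label{prop:local}
Equivariantly for the stabilizer $G_F$ of $F$, the restriction of $\ind$ to $\Aa_1(F^\circ\times\Xi_F)$ is represented by
\begin{equation}\label{eq:loc1}
\big(L^2(W_F,\Ext W_F)\otimes\ell^2(\ZM^d),\ \ \mathsf D_{W_F}-\gamma(q_\parallel)\big),
\end{equation}
where functions act as $f(w,q\triangleright\omega^F)$ and $\ZM^d$ acts by shifts on $\ell^2(\ZM^d)$. The restriction of $\ind^0$ to $\Aa_0(F^\circ\times\Omega_F)\subset C_0(\RM^d)\otimes C^*(\ZM^d)$ is represented by
\begin{equation}\label{eq:loc0}
\big(L^2(\RM^d,\Ext\RM^d)\otimes\ell^2(\ZM^d),\ \ \mathsf D_{\RM^d}-\gamma(q)\big).
\end{equation}
\end{proposition}
\begin{proof}
Regard $W_F$ as a flat cell with $\Lambda x=x_\parallel$. Let $\ZM^d$ act on $[0,1]\times W_F\times\Xi_F$ by $(t,w,\xi)\mapsto(t,w+tq_\parallel,q\triangleright\xi)$, and consider the closed invariant subset
$$\Yy\;=\;\big(\{0\}\times W_F\times\Xi_F\big)\;\cup\;\{(t,tq_\parallel,q\triangleright\omega^F):t>0,\ q\in\ZM^d\}.$$
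Its part over $t>0$ is $(0,1]\times\ZM^d$, so it defines a class $[\Yy]=[\ev_0]^{-1}\otimes[\ev_1]$ in the same way as $\Zz$. Restriction from the ambient space to $\Yy$ is the identity at $t=0$. Hence $[\Yy]$ is the descent of $\bq_{W_F}\otimes1_{C_0(\Xi_F)}$ followed by restriction to $\ZM^d\subset W_F\times\Xi_F$. By Proposition~\ref{prop:cycle} this is \eqref{eq:loc1}.

Let $B\subset\RM^d$ be an open ball around $0$ of radius less than $\epsilon/2$, so small that $o=p_F$ on $p_F+B$ and that $B_F=B\cap W_F$ lies in $F^\circ-p_F$. Let $\Yy'$ be the open subset of $\Yy$ in which $w\in B_F$ is required at $t=0$. Map $B\times\Yy'$ to $\Zz$ by
\begin{align*}
(b;\,t,tq_\parallel,q\triangleright\omega^F)&\;\mapsto\;\big(t,\;p_F+b,\;p_F+tq,\;z(t,p_F+tq)\big),\\
(b;\,0,w,\xi)&\;\mapsto\;(0,\;p_F+b,\;p_F+w,\;\xi).
\end{align*}
This map is equivariant and injective. Its image is open, since $(p_F+B_F)\times\Xi_F$ is open in $Z'$. By Lemma~\ref{lem:zoom}, points labeled by $(b_k,t_k,q_k)$ converge to the point labeled by $(b,0,w,\xi)$, on either side, exactly when $b_k\to b$, $t_k\to0$, $t_kq_k\to w$ and eventually $q_k\triangleright\omega^F=\xi$. So the map is an open embedding.

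At $t=1$ it is the product of the identity of $\ZM^d$ with $b\mapsto p_F+b$, which is equivariantly isotopic to the inclusion of $B$. At $t=0$ the coordinate in $B_\epsilon$ is $b-w$, and $b-sw$, $0\leq s\leq1$, is an equivariant isotopy to a product embedding. Comparing the two deformations and canceling $C_0(B)$ by (K1), we see that $\ind$ and $[\Yy]$ agree on $B_F\times\Xi_F$. By convexity, $C_0(B_F)\subset C_0(F^\circ)$ is an equivariant homotopy equivalence. This proves the first claim.

By \eqref{eq:ind0} and naturality of $\bq$, the restriction of $\ind^0$ is then the descent of the exterior product of $\bq_{W_F}$ and $\bq_{W_F^\perp}$, followed by restriction to $\ZM^d\subset W_F\times W_F^\perp$. The exterior product of the two cycles \eqref{eq:cycle} is the cycle \eqref{eq:cycle} for $\RM^d$, which gives \eqref{eq:loc0}.
\end{proof}

The toric phase space enters through the following observation.

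\begin{lemma}\label{lem:central}
Multiplication defines equivariant $*$-homomorphisms
\begin{align*}
m&\colon\;\Aa(\Omega_\Ss)\otimes C_0(X_\Ss)\to\Aa(Z_\Ss)\subset\Aa(Z),\\
m_\Ss&\colon\;\Aa_1(\Xi_\Ss)\otimes C_0(X_\Ss)\to\Aa_1(Z'_\Ss)\subset\Aa_1(Z'),\\
m^0_\Ss&\colon\;\Aa_0(\Omega_\Ss)\otimes C_0(P_\Ss\times\TM^d)\to\Aa_0(Z_\Ss)\subset\Aa_0(Z).
\end{align*}
\end{lemma}
\begin{proof}
The coordinate $p$ is translation invariant. Therefore both $\Aa(\Omega_\Ss)$ and $C_0(P_\Ss)\otimes C^*(\ZM^d)$ act as multipliers of $\Aa(Z_\Ss)$. Their products lie in $\Aa(Z_\Ss)$, because $Z_\Ss$ is closed in $P_\Ss\times\Omega_\Ss$. At $t=0$ everything commutes, which gives $m^0_\Ss$.

By the Stone--Weierstrass theorem, the subalgebra $\rho^*C_0(X_\Ss)$ is the closed span of the elements $fu^q$ for which $f\in C_0(P_\Ss)$ vanishes on every $F_0^\circ$ with $q\notin L_{F_0}$. If $(p,\omega)\in F_0^\circ\times\Omega_F$ is a point of $Z_\Ss$ with $f(p)\neq0$, then $tq\in W_{F_0}\subset W_F$ fixes $\omega$ for all $t$. Hence $f\alpha_{tq}(a)=fa$ for all $a\in C_0(Z_\Ss)$, and $fu^q$ is a central multiplier. This gives $m$, and $m_\Ss$ is obtained by restriction at $t=1$.
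\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:range}(ii)]
Put $\Delta_\Ss=[m_\Ss]\otimes\ind$ and $\Delta^0_\Ss=[m^0_\Ss]\otimes\ind^0$. Let $\Phi$ and $\Phi^0$ be the maps \eqref{eq:slant} defined by these pairings.

The fiber of $m$ at $t=0$ is $m^0_\Ss\circ(1\otimes\rho^*)$. Its fiber at $t=1$, followed by $\pi_{Z'}$, is $m_\Ss\circ(\pi_\Xi\otimes1)$. Together with \eqref{eq:ind0} this shows that $\Phi\,\pi_\Xi Q=\rho_*\Phi^0$.

Next let $\Ss'\subset\Ss$ be as in the statement and put $\Ss''=\Ss\setminus\Ss'$. No face in $\Ss''$ is contained in a face in $\Ss'$. Consequently $m_\Ss$ vanishes on the product of the ideals $I=\Aa_1(\Xi_{\Ss'})$ and $J=C_0(X_{\Ss''})$. For the same reason it induces $m_{\Ss'}$ on $I\otimes C_0(X_{\Ss'})$ and $m_{\Ss''}$ on $\Aa_1(\Xi_{\Ss''})\otimes J$. By Lemma~\ref{lem:ladder}, the maps $\Phi$ form a morphism of long exact sequences up to sign. The same argument applies to $\Phi^0$.

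It remains to prove bijectivity. We can always take for $\Ss'$ the $G$-orbit of a face of minimal dimension in $\Ss$. By induction and the five lemma, we may therefore assume that $\Ss$ is the orbit of one face $F$. All four algebras are then induced from $G_F$, and the pairings vanish between summands which belong to different faces. By (K3) we are reduced to $G=G_F$ and $\Ss=\{F\}$, where $C_0(X_\Ss)=C_0(F^\circ)\otimes C^*(L_F)$.

The indicator function of $\omega^F$ is a full invariant projection in $\Aa_1(\Xi_F)$, and its corner is $C^*(L_F)$. It compresses the factor $\ell^2(\ZM^d)$ in \eqref{eq:loc1} to $\ell^2(L_F)$. Under this Morita equivalence $\Delta_\Ss$ is thus the pairing of (K4) for the lattice $L_F\subset W_F$, composed with the homotopy equivalence $C_0(F^\circ)\subset C_0(W_F)$. Similarly, by \eqref{eq:loc0}, $\Delta^0_\Ss$ is the pairing of (K4) for the lattice $\ZM^d\subset W_F\oplus W_F^\perp$, composed with the same equivalence. Both pairings are perfect, so $\Phi$ and $\Phi^0$ are isomorphisms.
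\end{proof}

\section{Applications}\label{sec:app}

The first three subsections prove the three parts of Theorem~\ref{th:complete}. We write $X=X_\Pp$ and $P=P_\Pp$. By Theorem~\ref{th:range}(ii), $\Dd_n$ is the range of $\partial_n\colon\Klf_1(X_{<n})\to\Klf_0(X_{[n]})$, and $\Dd_n^{\rm ad}$ is the range of $\partial_n\rho_*$.

\subsection{Interfaces and corners}
Over the faces of codimension zero $\rho$ is a homeomorphism, so $\Dd_1^{\rm ad}=\Dd_1$.

Let now $n=d$, so that $X_{[d]}$ is the set of vertices. The projection $r\colon X\to P$ and the section $s\colon P\to P\times\TM^d$, $s(p)=(p,0)$, are proper and equivariant and respect the involutions. The map $\rho sr$ preserves $X_{<d}$ and is the identity on the vertices. Naturality of the boundary map gives
$$\partial_d(x)\;=\;\partial_d\rho_*(s_*r_*x)\;\in\;\Dd_d^{\rm ad}$$
for all $x\in\Klf_1(X_{<d})$. This proves Theorem~\ref{th:complete}(i).

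The argument also computes the group. Since $r\rho s$ is the identity of $P$, the group $\Dd_d$ is the kernel of $\Klf_0(X_{[d]})\to\Klf_0(P)$. A convex polytope is compact and equivariantly contractible, so we obtain:

\begin{proposition}
For a rational convex polytope and any symmetry class, the patterns of corner modes which occur with gapped bulk and gapped faces of positive dimension form the kernel of the induction map
$$\bigoplus_vKK_0^{G_v}(\RM,\Sigma)\;\to\;KK_0^G(\RM,\Sigma),$$
where $v$ runs over representatives of the $G$-orbits of vertices. Each of them is realized by the quantization of a symbol.
\end{proposition}

\subsection{A hinge with mirror symmetry}
Let $1<n<d$ and let $\Pp$ consist of the faces of the cone
$$P\;=\;\{x\in\RM^d:\ x_1+x_2\geq0,\ x_3\geq0,\ \dots,\ x_{n+1}\geq0\}.$$
Its smallest face $F$ has codimension $n$. Impose a chiral symmetry and a commuting unitary mirror symmetry $g$ of order two which exchanges $x_1$ and $x_2$. The group $\bK_0(\Aa_1(\Xi_F))$ is then the complex equivariant K-group $K^0_{\ZM_2}(\widehat{L_F})$.

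Every class in this group is a defect class. Indeed, extend each character $k$ of $L_F$ to the character $\tilde k$ of $L_F\oplus\ZM e_3$ which is trivial on $e_3$. Then $(p,k,s)\mapsto(p+se_3,\tilde k)$ is a proper equivariant map $X_{[n]}\times[0,\infty)\to X$ which extends the inclusion of $X_{[n]}$. That inclusion is therefore zero in locally finite K-homology, and $\partial_n$ is onto.

The vector $a=e_1-e_2$ lies in $L_F$, and $ga=-a$. Let $\mathcal L$ be the trivial line bundle over $\widehat{L_F}$ with the mirror action $b\mapsto u^ag(b)$ on sections. At the fixed points with $u^a=-1$ its fiber is the sign representation, so $[\mathcal L]-1$ has infinite order. The pullback of $\mathcal L$ to $\TM^d$, however, is trivialized by the invariant section $u^{e_1}$. The Gysin map is linear over $K^0_{\ZM_2}(\widehat{L_F})$, hence
$$\pr_!(x)\cdot([\mathcal L]-1)\;=\;\pr_!\big(x\cdot\pr^*([\mathcal L]-1)\big)\;=\;0$$
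for all $x$. By Theorem~\ref{th:main}(i) and (iii), $\Dd_n^{\rm ad}$ lies in the range of $\pr_!$. It therefore contains no non-zero multiple of the class $1\in\Dd_n$. This proves Theorem~\ref{th:complete}(ii).

For $d=3$ the missing class is a flat band of hinge modes. It is produced by covering the lattice plane $x_1+x_2=0$ with Su--Schrieffer--Heeger chains in the direction $e_3$.

\subsection{Samples without point symmetry}
Suppose that $G$ acts trivially on $\RM^d$. Let $\partial_n^1\colon\Klf_1(X_{[n-1]})\to\Klf_0(X_{[n]})$ be the boundary map between neighboring codimensions. Each $L_F$ is a direct summand of $\ZM^d$, so $\rho$ has a section over every open face which respects the involutions. Consequently
$${\rm Ran}\,\partial^1_n\;\subset\;\Dd_n^{\rm ad}\;\subset\;\Dd_n .$$
These groups are finitely generated. To prove that the index is finite, it suffices to show that $\partial_n^1$ and $\partial_n$ have the same range after tensoring with $\mathbb Q$.

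As $G$ acts trivially on $X$, the Green--Julg theorem gives $\Klf_*(X_\Ss)=KK_*(C_0(X_\Ss),\Sigma\rtimes G)$. Rationally this is a natural direct summand of its complexified version, which is a finite sum of shifted copies of complex K-homology. By the Chern character, we may thus work with rational Borel--Moore homology $H_*$. The doubling map $(p,k)\mapsto(p,2k)$ acts on all $X_\Ss$. Since $X_{[r]}$ is a disjoint union of copies of $\RM^{d-r}\times\TM^{d-r}$, it acts on $H_i(X_{[r]})$ by the scalar $2^{i-d+r}$. In degree $i$, the quotient ${\rm Ran}\,\partial_n/{\rm Ran}\,\partial_n^1$ is a subquotient of both $H_i(X_{[n]})$ and $H_{i+1}(X_{<n-1})$, compatibly with the doubling map. The only eigenvalue on the first space is $2^{i-d+n}$. The eigenvalues on the second are among the numbers $2^{i+1-d+r}$ with $r\leq n-2$, which are smaller. So the quotient vanishes.

We now show that the index need not be one. Take for $P$ the positive orthant in $\RM^2\times\RM^3$, in linear coordinates in which the lattice consists of the integer vectors with even coordinate sum in each factor. Then
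$$X\;=\;(\CM^2/\pm1)\times(\CM^3/\pm1).$$
The filtration by codimension gives spectral sequences which converge to the complex K-homology and to the integral Borel--Moore homology of $X$. Their first pages are isomorphic complexes, because the Chern character is an integral isomorphism for $\RM^r\times\TM^r$. Hence they have the same second page $E^2$.

The Borel--Moore cellular complex of an orthant is acyclic, so every K-homology class of $P_{<n}\times\TM^5$ comes from $P_{[n-1]}\times\TM^5$. Therefore $\Dd_n^{\rm ad}={\rm Ran}\,\partial_n^1$. Suppose that $\Dd_n^{\rm ad}=\Dd_n$ for all $n$, in both class A and class AIII. Then all higher differentials in K-homology vanish, and $E^2$ is the associated graded group of the K-homology of $X$.

The space $\CM^a/\pm1$ is the open cone over $\RM{\rm P}^{2a-1}$. Summed over degrees, its K-homology is $\ZM\oplus\ZM/2^{a-1}$ and its homology is $\ZM\oplus(\ZM/2)^{a-1}$. By the K\"unneth theorems, the K-homology of $X$ has rank one and torsion of order at most $32$, while the homology of $X$ has torsion of order $128$. The codimension-zero column of $E^2$ is torsion-free and contains the fundamental class. It is therefore $\ZM$, and the other columns are finite, of total order at most $32$. But the torsion in homology is an iterated extension of subquotients of these other columns, which is a contradiction. This completes the proof of Theorem~\ref{th:complete}(iii). The mechanism is the classical non-degeneration of the Atiyah--Hirzebruch spectral sequence for products of real projective spaces.

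\subsection{Toeplitz algebras of cones}
Let $P$ be a pointed rational cone with non-empty interior. The Toeplitz algebra $C^*_\lambda(P\cap\ZM^d)$ is generated by the compressions of the lattice shifts to $\ell^2(P\cap\ZM^d)$. It is the full corner of the complexification of $\Aa_1(\Xi)$ defined by the compact open set $\{\xi:0\in\xi_P\}$, see \cite{MR}. Theorem~\ref{th:range}(ii) thus gives the following in every dimension.

\begin{proposition}
The K-theory of $C^*_\lambda(P\cap\ZM^d)$ is isomorphic to the locally finite K-homology of the affine toric variety ${\rm Spec}\,\CM[P\cap\ZM^d]$.
\end{proposition}

For $d=2$ the variety is the cone over a lens space with fundamental group $\ZM/r$, where $r$ is the index of the lattice spanned by the two primitive edge vectors. One recovers $K_0=\ZM\oplus\ZM/r$ and $K_1=0$, in agreement with \cite{PS,Cun}. For the standard quadrant, Hamiltonians with gapped edges are classified by $X_{<2}=\CM^2\setminus\{0\}\simeq\SM^3\times\RM$. This matches the three-sphere on which the extended symbols of \cite{Hay1} are defined.

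\appendix

\section{Equivariant KK-theory and duality}\label{app}

We state here the standard results used above. All algebras are real, separable and nuclear, and $G$ is finite. For $\Delta\in KK^G(A\otimes B,\RM)$ and a graded $G$-algebra $\Sigma$, the Kasparov product over $A$ defines a map
\begin{equation}\label{eq:slant}
KK_*^G(\RM,A\otimes\Sigma)\to KK^G_*(B,\Sigma),\qquad x\mapsto x\otimes_A\Delta .
\end{equation}
We call the pairing $\Delta$ \emph{perfect} if this map is bijective for all $\Sigma$.

\begin{enumerate}
\item[(K0)] For unital $A$, the Green--Julg theorem and \cite{Roe} identify $\bK_1(A)$ with van Daele's group \cite{vD} of the graded algebra $(A\otimes\Sigma\otimes{\rm End}\,\RM[G])^G$, see also \cite{Kub}. Multiplied by the generator of $\Cl_1$, the sign of a gapped Hamiltonian is an odd invariant self-adjoint unitary, and $\Psi(h)=[{\rm sgn}\,h]-[S_0\otimes1_R]$. Every class has the form $\Psi(h)-\Psi(S)$ with a trivial insulator $S$. Gapped Hamiltonians with the same class become homotopic after addition of trivial insulators.
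\item[(K1)] If a countable group acts by affine isometries on a finite-dimensional Euclidean space $E$, the Dirac element is an equivariant KK-equivalence between $C_0(E)\otimes\Cl(E)$ and $\RM$ \cite[Sections 4 and 5]{Kas}. In particular, tensoring both variables with $C_0(E)$ is bijective on equivariant KK-groups.
\item[(K2)] The crossed product by $\ZM^d$ defines a descent functor $KK^\Gamma\to KK^G$ \cite{Kas,CE}. If $\ZM^d$ acts freely and properly on a $\Gamma$-space $Y$, then $C_0(Y)\rtimes\ZM^d$ is naturally and $G$-equivariantly Morita equivalent to $C_0(Y/\ZM^d)$.
\item[(K3)] An extension of nuclear $G$-algebras has an equivariant completely positive section. It induces long exact sequences in both variables of $KK^G$, whose boundary maps are products with a class that is natural in the extension \cite{Kas0}. For a subgroup of $G$, induction is both left and right adjoint to restriction.
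\item[(K4)] Let $E=W\oplus W'$ be an orthogonal sum of representations of $G$, and let $L\subset E$ be an invariant lattice of full rank. Put $A=C_0(W')\otimes C^*(L)$ and $B=C_0(W)\otimes C^*(L)$. The multiplication $A\otimes B\to C_0(E)\otimes C^*(L)$, followed by the class of
$$\big(L^2(E,\Ext E)\otimes\ell^2(L),\ \ \mathsf D_E-\gamma(q)\big),$$
is a perfect pairing.
\end{enumerate}

The cycle in (K4) is the Dolbeault class of $T^*\widehat L=E\times\widehat L$. For $W'=0$ the statement is Kasparov's Poincar\'e duality \cite[Section 4]{Kas} for the flat torus $\widehat L$, with the Clifford bundle replaced by the cotangent bundle. The factor $C_0(W')$ can be moved from $B$ to $A$ because it is invertible under the tensor product, by (K1).

The real forms of (K1) and (K4) also follow from the complex ones. The classes involved are defined over $\RM$, and products with them commute with the exact sequence which relates real and complex KK-theory. Since the generator of $KO_1(\RM)$ is nilpotent, such a product is bijective in all degrees as soon as its complexification is \cite[Lemma 3.1]{Sch}.

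\begin{lemma}\label{lem:ladder}
Let $I\subset A$ and $J\subset B$ be invariant ideals, put $C=(A\otimes B)/(I\otimes J)$, and let $\Delta\in KK^G(C,\RM)$. The induced pairings on $I\otimes B/J$, $A\otimes B$ and $A/I\otimes J$ define a map from the exact sequence
$$\bK_i(I)\to\bK_i(A)\to\bK_i(A/I)\to\bK_{i-1}(I)$$
to the exact sequence
$$KK^G_i(B/J,\Sigma)\to KK^G_i(B,\Sigma)\to KK^G_i(J,\Sigma)\to KK^G_{i-1}(B/J,\Sigma).$$
The first two squares commute, and the third commutes up to sign.
\end{lemma}
\begin{proof}
The first two squares commute by functoriality. For the third, consider the extension
$$0\to(I\otimes B/J)\oplus(A/I\otimes J)\to C\to A/I\otimes B/J\to0 .$$
Dividing by either summand shows that the components of its class are $\partial_A\otimes1$ and $1\otimes\partial_B$, where $\partial_A$ and $\partial_B$ are the classes of the two given extensions. The product of the class of an extension with the inclusion of its ideal is zero. If $\Delta'$ and $\Delta''$ are the restrictions of $\Delta$ to the two summands, we obtain
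$$(\partial_A\otimes1)\otimes\Delta'\;+\;(1\otimes\partial_B)\otimes\Delta''\;=\;0 .$$
Taking the product with a class in $\bK_i(A/I)$ proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CE} J.~Chabert, S.~Echterhoff, \emph{Twisted equivariant KK-theory and the Baum--Connes conjecture for group extensions}, K-Theory \textbf{23} (2001), 157--200.

\bibitem{Con} A.~Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{Cun} J.~Cuntz, \emph{Semigroup $C^*$-algebras and toric varieties}, arXiv:1703.07103.

\bibitem{DL} C.~Debord, J.-M.~Lescure, \emph{K-duality for stratified pseudomanifolds}, Geom. Topol. \textbf{13} (2009), 49--86.

\bibitem{ELPW} S.~Echterhoff, W.~L\"uck, N.~C.~Phillips, S.~Walters, \emph{The structure of crossed products of irrational rotation algebras by finite subgroups of $SL_2(\ZM)$}, J. Reine Angew. Math. \textbf{639} (2010), 173--221.

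\bibitem{Ell} G.~A.~Elliott, \emph{On the K-theory of the $C^*$-algebra generated by a projective representation of a torsion-free discrete abelian group}, in: Operator Algebras and Group Representations I, Pitman, 1984, 157--184.

\bibitem{ENN} G.~A.~Elliott, T.~Natsume, R.~Nest, \emph{The Heisenberg group and K-theory}, K-Theory \textbf{7} (1993), 409--428.

\bibitem{FM} D.~S.~Freed, G.~W.~Moore, \emph{Twisted equivariant matter}, Ann. Henri Poincar\'e \textbf{14} (2013), 1927--2023.

\bibitem{Ful} W.~Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{Hay1} S.~Hayashi, \emph{An index theorem for quarter-plane Toeplitz operators via extended symbols and gapped invariants related to corner states}, arXiv:2203.09117.

\bibitem{Hay2} S.~Hayashi, \emph{Index theory and bulk-boundary correspondence for inversion-symmetric second-order topological insulators}, arXiv:2509.09240.

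\bibitem{Hof} A.~J.~Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards \textbf{49} (1952), 263--265.

\bibitem{Kas0} G.~G.~Kasparov, \emph{The operator K-functor and extensions of $C^*$-algebras}, Math. USSR Izv. \textbf{16} (1981), 513--572.

\bibitem{Kas} G.~G.~Kasparov, \emph{Equivariant KK-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{Kub} Y.~Kubota, \emph{Notes on twisted equivariant K-theory for $C^*$-algebras}, Internat. J. Math. \textbf{27} (2016), 1650058.

\bibitem{MR} P.~S.~Muhly, J.~N.~Renault, \emph{$C^*$-algebras of multivariable Wiener--Hopf operators}, Trans. Amer. Math. Soc. \textbf{274} (1982), 1--44.

\bibitem{NSS} V.~Nazaikinskii, A.~Savin, B.~Sternin, \emph{Elliptic theory on manifolds with corners I, II}, in: $C^*$-algebras and Elliptic Theory II, Birkh\"auser, 2008.

\bibitem{PS} E.~Park, C.~Schochet, \emph{On the K-theory of quarter-plane Toeplitz algebras}, Internat. J. Math. \textbf{2} (1991), 195--204.

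\bibitem{OPS} D.~Polo Ojito, E.~Prodan, T.~Stoiber, \emph{A space-adiabatic approach for bulk-defect correspondences in lattice models of topological insulators}, arXiv:2410.24097.

\bibitem{OPS2} D.~Polo Ojito, E.~Prodan, T.~Stoiber, \emph{$C^*$-framework for higher-order bulk-boundary correspondences}, arXiv:2406.04226.

\bibitem{PSB} E.~Prodan, H.~Schulz-Baldes, \emph{Bulk and Boundary Invariants for Complex Topological Insulators}, Springer, 2016.

\bibitem{Roe} J.~Roe, \emph{Paschke duality for real and graded $C^*$-algebras}, Q. J. Math. \textbf{55} (2004), 325--331.

\bibitem{Sch} T.~Schick, \emph{Real versus complex K-theory using Kasparov's bivariant KK-theory}, Algebr. Geom. Topol. \textbf{4} (2004), 333--346.

\bibitem{SSG} K.~Shiozaki, M.~Sato, K.~Gomi, \emph{Topological crystalline materials: general formulation, module structure, and wallpaper groups}, Phys. Rev. B \textbf{95} (2017), 235425.

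\bibitem{TK} J.~C.~Y.~Teo, C.~L.~Kane, \emph{Topological defects and gapless modes in insulators and superconductors}, Phys. Rev. B \textbf{82} (2010), 115120.

\bibitem{Tot} B.~Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma \textbf{2} (2014), e17.

\bibitem{vD} A.~Van Daele, \emph{K-theory for graded Banach algebras I}, Quart. J. Math. Oxford \textbf{39} (1988), 185--199.

\bibitem{Yam} M.~Yamashita, \emph{A lattice version of the Atiyah--Singer index theorem}, arXiv:2007.06239.

\bibitem{Yas} A.~Yashinski, \emph{The Gauss--Manin connection and noncommutative tori}, arXiv:1210.4531.

\end{thebibliography}

\end{document}
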